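# A diagonal proof that infinitary logic cannot separate the club filter from the nonstationary ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah and Väänänen proved that if $\lambda=\lambda^{<\kappa}$ is regular, then no sentence of $L_{\lambda^+\kappa}$ separates the subsets of $\lambda$ that contain a club from those that are disjoint from a club. Their proof uses forcing, and the now standard proof uses Baire category. We give a proof that uses neither. Given a sentence, a one-line recursion defines a set on which the sentence gives the wrong answer.

## 1. The theorem

We work in ZFC. As usual when clubs are discussed, $\lambda$ is an uncountable regular cardinal. The formulas of $L_{\lambda^+\kappa}$ are built from atomic formulas by negation, disjunction of at most $\lambda$ formulas, and existential quantification over fewer than $\kappa$ variables. Conjunction and universal quantification are abbreviations.

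For $A\subseteq\lambda$, write $A\models\varphi$ for $\langle\lambda,<,A\rangle\models\varphi$. Let

$$
\begin{aligned}
K^0_\lambda&=\{\langle\lambda,<,A\rangle : A\text{ is disjoint from a club of }\lambda\},\\
K^1_\lambda&=\{\langle\lambda,<,A\rangle : A\text{ contains a club of }\lambda\}.
\end{aligned}
$$

A sentence *separates* two classes if it is true throughout one and false throughout the other.

**Theorem** (Shelah–Väänänen [7, Theorem 1]). *If $\lambda=\lambda^{<\kappa}$ is regular, then no sentence of $L_{\lambda^+\kappa}$ separates $K^0_\lambda$ and $K^1_\lambda$.*

We prove exactly this statement. In particular, we do not assume $\lambda^{<\lambda}=\lambda$. The complementary consistency results of [7], which show that the cardinal arithmetic hypothesis cannot simply be dropped, are not our subject.

### Previous proofs

The proof in [7] adds a Cohen subset of $\lambda$ and takes a condition deciding the sentence. It then builds generic sets over a suitably closed elementary submodel and applies absoluteness.

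The simplest earlier proof that I know replaces forcing by category. A sentence defines a $\lambda$-Borel subset of $2^\lambda$, and such sets have the Baire property (see Halko [3]). The construction of Halko and Shelah [4, §4] shows that no set with the Baire property separates the club filter from the nonstationary ideal. For later accounts of this method, see [2, §2.2] and [6, §3.1].

### What is new

Both proofs obtain a counterexample by meeting $\lambda$ dense sets while constructing a club. The contribution here is to remove this genericity argument altogether. The counterexample is given by the explicit recursion (2) below, which is a diagonal argument in the style of Cantor and Tarski.

The recursion uses the fact that truth reflects to club many initial segments. That idea is known: it goes back to Kueker's approximations of infinitary sentences [5]. A version for Borel codes appears in Friedman, Hyttinen and Kulikov [1, Lemma 9], where it is used to construct reductions between equivalence relations. We prove the form we need directly. Reflection is also used to obtain stronger undefinability results under large cardinal or condensation hypotheses; see [6, §§3.2–3.3]. To my knowledge, the following proof of the theorem has not appeared before.

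## 2. The proof

"For almost all $\alpha$" means "for all $\alpha$ in some club of $\lambda$". We use one textbook fact.

> **Normality.** If $C_i$ is a club for each $i<\lambda$, then $\{\alpha<\lambda : \alpha\in C_i\text{ for all }i<\alpha\}$ is a club.

We allow sentences to contain parameters from $\lambda$.

**Lemma.** *Assume $\lambda=\lambda^{<\kappa}$. For every sentence $\varphi$ of $L_{\lambda^+\kappa}$ there are families $X_\alpha\subseteq\mathcal P(\alpha)$, for $\alpha<\lambda$, such that for every $A\subseteq\lambda$,*

$$
A\models\varphi\iff A\cap\alpha\in X_\alpha\qquad\text{for almost all }\alpha. \tag{1}
$$

The club in (1) may depend on $A$, but the families $X_\alpha$ do not.

*Proof.* We use induction on formulas, for all values of the parameters at once.

*Atomic sentences.* Take $X_\alpha=\{B\subseteq\alpha : B\models\varphi\}$. The equivalence holds for every $\alpha$ above the parameters of $\varphi$.

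*Negation.* Replace each $X_\alpha$ by $\mathcal P(\alpha)\setminus X_\alpha$.

*Disjunction.* Write $\varphi=\bigvee_{i<\lambda}\varphi_i$, repeating disjuncts if necessary. Let $(X^i_\alpha)_{\alpha<\lambda}$ work for $\varphi_i$, and put $X_\alpha=\bigcup_{i<\alpha}X^i_\alpha$. Given $A$, we have

$$
A\models\varphi\iff(\exists i<\alpha)\ A\models\varphi_i\iff(\exists i<\alpha)\ A\cap\alpha\in X^i_\alpha .
$$

The first equivalence holds for all sufficiently large $\alpha$. The second holds for almost all $\alpha$, by the induction hypothesis and normality.

*Quantifiers.* On structures with universe $\lambda$, the sentence $\exists\vec x\,\psi(\vec x)$ is equivalent to the disjunction of its instances $\psi(\vec a)$. There are at most $\lambda^{<\kappa}=\lambda$ instances, and the induction hypothesis holds for each. So the preceding case applies. ∎

*Proof of the theorem.* Let $\varphi$ be a sentence, and take the families $X_\alpha$ from the lemma. Define $A\subseteq\lambda$ by recursion on $\alpha$:

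$$
\boxed{\ \alpha\in A\iff A\cap\alpha\notin X_\alpha\ } \tag{2}
$$

By (1), for almost all $\alpha$ we have $\alpha\in A\iff A\not\models\varphi$. Hence:

- if $A\models\varphi$, then $A$ is disjoint from a club;
- if $A\not\models\varphi$, then $A$ contains a club.

So $\varphi$ cannot be true throughout $K^1_\lambda$ and false throughout $K^0_\lambda$. Applying this to $\neg\varphi$ excludes separation in the other direction. ∎

## 3. An example and two consequences

**Example.** Let $\varphi$ say that $A$ is unbounded. In (1) we may take

$$
X_\alpha=\{B\subseteq\alpha : (\forall\xi<\alpha)(\exists\eta\in B)\ \xi\le\eta\}.
$$

Then (2) produces the set of odd ordinals. This set satisfies $\varphi$ and misses the club of limit ordinals.

**Corollary 1** ([7]). *If $\lambda=\lambda^{<\kappa}$ is regular, there is no sentence $\varphi$ of $L_{\lambda^+\kappa}$ such that, for all $A\subseteq\lambda$, $A\models\varphi$ if and only if $A$ is stationary.*

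*Proof.* Such a sentence would be true throughout $K^1_\lambda$ and false throughout $K^0_\lambda$. ∎

The same proof gives the topological form of the theorem. Give $\mathcal P(\lambda)$ the topology with basic open sets

$$
N_{\alpha,B}=\{A\subseteq\lambda : A\cap\alpha=B\},\qquad B\subseteq\alpha<\lambda .
$$

The *$\lambda$-Borel* sets are generated from the open sets by complements and unions of at most $\lambda$ sets.

**Corollary 2.** *For every uncountable regular $\lambda$, no $\lambda$-Borel set separates the club filter from the nonstationary ideal.*

*Proof.* We claim that every $\lambda$-Borel set $X$ has families $X_\alpha$ satisfying (1) with "$A\in X$" in place of "$A\models\varphi$".

If $X$ is open, put $X_\alpha=\{B\subseteq\alpha : N_{\alpha,B}\subseteq X\}$. If $A\in X$, then $A\cap\alpha\in X_\alpha$ for all sufficiently large $\alpha$. If $A\notin X$, this holds for no $\alpha$. Complements and unions are handled by the negation and disjunction cases of the lemma, which use no cardinal arithmetic.

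Now (2) defines a set that either belongs to $X$ and is disjoint from a club, or lies outside $X$ and contains a club. The same applies to the complement of $X$. ∎

The corresponding statement for the space ${}^\lambda\lambda$ follows by restricting to the subspace ${}^\lambda2$. It was proved for $\lambda=\omega_1$ under CH in [7, §3], and the general case also follows by the method of [4].

## 4. Comparison with the category proof

Both proofs treat a quantifier as a disjunction of $\lambda$ instances. After that, the category proof has three steps.

1. Introduce nowhere dense and $\lambda$-meagre sets, and show by induction that each $\lambda$-Borel set agrees with an open set outside a $\lambda$-meagre set.
2. Find a basic open set in which the given set or its complement is comeagre.
3. Inside that basic open set, build a continuous chain of $\lambda$ initial segments meeting $\lambda$ prescribed dense open sets. Insert a fixed bit after each segment, and check that the positions of these bits form a club.

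Our lemma takes the place of step 1. It is an induction of the same shape, but it needs no topology and no ideal of small families, and negation is literal complementation.

Steps 2 and 3 are needed because step 1 describes the sentence correctly only on generic sets, so the counterexample must be made generic. In contrast, (1) holds for *every* $A$, including one defined from the families $X_\alpha$ themselves. Those two steps are therefore replaced by the single line (2).

The only outside fact we used is normality. Here is its proof, so that the comparison omits nothing. Let $D=\{\alpha<\lambda:\alpha\in C_i\text{ for all }i<\alpha\}$.

- *$D$ is closed.* If $\alpha<\lambda$ is a limit point of $D$ and $i<\alpha$, then $D\cap(i,\alpha)$ is a subset of $C_i$ cofinal in $\alpha$. Hence $\alpha\in C_i$.
- *$D$ is unbounded.* Given $\beta_0<\lambda$, use regularity to choose $\beta_0<\beta_1<\cdots<\lambda$ so that each $C_i$ with $i<\beta_n$ meets $(\beta_n,\beta_{n+1})$. Then $\sup_{n<\omega}\beta_n\in D$.

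## References

[1] S.-D. Friedman, T. Hyttinen and V. Kulikov, *On Borel reducibility in generalised Baire space*, arXiv:1408.4304.

[2] S.-D. Friedman, Y. Khomskii and V. Kulikov, *Regularity properties on the generalized reals*, arXiv:1408.5582.

[3] A. Halko, *Negligible subsets of the generalized Baire space $\omega_1^{\omega_1}$*, Ann. Acad. Sci. Fenn. Math. Diss. 107 (1996).

[4] A. Halko and S. Shelah, *On strong measure zero subsets of ${}^\kappa2$*, Fund. Math. 170 (2001), 219–229.

[5] D. W. Kueker, *Countable approximations and Löwenheim–Skolem theorems*, Ann. Math. Logic 11 (1977), 57–103.

[6] P. Lücke, *The complexity of non-stationary ideals*, arXiv:2404.03315.

[7] S. Shelah and J. Väänänen, *Stationary sets and infinitary logic*, J. Symbolic Logic 65 (2000), 1311–1320.
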